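\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathbb K}
\newcommand{\om}{\omega}
\newcommand{\Dom}{\mathcal{D}om}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Sic}{\Sigma^{\mathtt c}}
\newcommand{\Pic}{\Pi^{\mathtt c}}
\newcommand{\Dec}{\Delta^{\mathtt c}}
\newcommand{\Sii}{\Sigma^{\mathtt{in}}}
\newcommand{\Pii}{\Pi^{\mathtt{in}}}
\newcommand{\Dei}{\Delta^{\mathtt{in}}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Iso}{Iso}
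\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Col}{Col}

\title{Borel Functors and Existential Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrison-Trainor, Miller and Montalb\'an, and in greater generality Chen, proved that Borel functors acting on isomorphisms of countable structures come from infinitary interpretations. We extend this to morphisms that need not be invertible. If an analytic class of countable structures has amalgamation and is closed under unions of chains, then every Borel functor taking its embeddings to embeddings comes from an existential infinitary interpretation. This applies to the elementary embeddings of any countable first-order theory. It is one case of a theorem that also contains the results about isomorphisms, and none of whose hypotheses can be omitted. Hyperarithmetic functors come from computable infinitary interpretations. This is best possible: the complexity of the interpretation is not bounded by any function of the Borel rank of the functor, even for a fixed complete first-order theory.
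\end{abstract}

\maketitle

\section{Introduction}

Most algebraic constructions act on more maps than just isomorphisms. An embedding of integral domains extends to their fraction fields, and an embedding of torsion-free abelian groups restricts to their divisible parts. On the other hand, an embedding of groups need not map the center into the center. All three constructions are given by interpretations, and the difference between them is visible in the formulas. Fractions are compared by equations, and the divisible part is defined by $\bigwedge_{n>0}\exists y\,(ny=x)$, whereas the center needs a universal quantifier. An interpretation whose formulas are existential always gives a Borel functor that takes embeddings to embeddings. We prove the converse for classes that have amalgamation and are closed under unions of chains (Theorem \ref{thm:main}). The functor is only assumed to be Borel. In particular it need not preserve unions of chains, and the divisible part indeed does not.

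For functors that act only on isomorphisms, the picture is well understood. Harrison-Trainor, Melnikov, Miller and Montalb\'an \cite{HMMM} matched computable functors with effective interpretations. Harrison-Trainor, Miller and Montalb\'an \cite[Theorem 9]{HMM} proved that a Borel functor from the copies of one structure to the copies of another comes from an $\mathcal L_{\om_1\om}$ interpretation of the same complexity. Chen \cite{Chen19} extended the Borel statement from one structure to the countable models of an $\mathcal L_{\om_1\om}$ theory; see also \cite{Chen23}. These arguments use Baire category in a group or groupoid, and so they depend on the morphisms being invertible. Functors on elementary embeddings appear in the work of Makkai \cite{Mak}, who requires compatibility with ultraproducts, and of Lascar \cite{Las}, whose reconstruction theorem requires a finiteness condition on the Galois groups of the theory.

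Given a functor $F$ on embeddings, one can restrict it to the isomorphisms and obtain an interpretation from the results above. This names each element of $F(\A)$ by a tuple from $\A$. But after an embedding $f$, the tuple may name the wrong element, or nothing at all. It is not even clear that $F(f)(x)$ depends on only finitely many values of $f$, and without hypotheses on the class this is false (Theorem \ref{thm:sharp}). Our task is to find names that survive all morphisms. Such names may have to be far more complicated than those that survive isomorphisms (Theorem \ref{thm:nobound}).

\subsection{Categories and interpretations}

Languages are relational and computable; other countable languages are handled by relativizing. We write $\Mod(L)$ for the space of $L$-structures with domain $\om$. (Finite structures can be included by adjoining to every structure infinitely many new points, each named by its own predicate.) We write $\Sii_\alpha$ and $\Sic_\alpha$ for the infinitary and the computable infinitary $\Sigma_\alpha$ formulas; see \cite{AK}. A relation on tuples of varying lengths is defined by a sequence of formulas, one for each choice of lengths. In effective statements this sequence must be computable.

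\begin{definition}\label{def:cat}
A \emph{category of structures} $\K$ consists of a class $K\subseteq\Mod(L)$ closed under isomorphism, and a class of embeddings between members of $K$, called \emph{morphisms}, which contains the isomorphisms and is closed under composition. It is \emph{inductive} if:
\begin{enumerate}
\item[(I1)] $K$ is analytic;
\item[(I2)] there is a $\Pii_2$ sentence $\pi$ such that an embedding $f\colon\A\to\B$ between members of $K$ is a morphism exactly when the two-sorted structure $(\A,f,\B)$ satisfies $\pi$;
\item[(I3)] the direct limit of any sequence of morphisms $\cC_0\to\cC_1\to\cdots$ is isomorphic to a member of $K$.
\end{enumerate}
It has \emph{amalgamation} if for any morphisms $f,g$ with a common source there are morphisms $f',g'$ with a common target such that $f'f=g'g$.
\end{definition}

Write $\Iso(K)$ when the morphisms are the isomorphisms, and $\Emb(K)$ when they are all the embeddings. For any analytic $K$, the category $\Iso(K)$ is inductive and has amalgamation; here $\pi$ says that $f$ is onto. So does $\Emb(K)$ when $K$ is the class of graphs, linear orders, groups, abelian groups, fields, or Boolean algebras.

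The next definition is the notion of infinitary interpretation from \cite{HMM}, taken uniformly over a class and required to respect its morphisms.

\begin{definition}\label{def:int}
Let $L'=\{P_0,P_1,\dots\}$. An \emph{interpretation $\I$ of $L'$ over $\K$} consists of $\mathcal L_{\om_1\om}$ formulas without parameters which define, in each $\A\in K$, a set $\Dom^\A\subseteq\A^{<\om}$, an equivalence relation $\sim$ on $\Dom^\A$ with infinitely many classes, and $\sim$-invariant relations $R_i$ on $\Dom^\A$ of the same arities as the $P_i$. The \emph{basic relations} of $\I$ are $\Dom$, $\sim$, the $R_i$, and the complements of $\sim$ and the $R_i$ within the appropriate powers of $\Dom$. We require that every morphism preserve every basic relation.

We call $\I$ a $\Dec_\alpha$ (or $\Dei_\alpha$) interpretation if its basic relations have that complexity on $K$. We call $\I$ \emph{existential} if they are defined on $K$ by formulas built from atomic and negated atomic formulas using only $\bigwedge$, $\bigvee$ and $\exists$.
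\end{definition}

For existential formulas, preservation by morphisms is automatic.

\subsection{Functors}

\begin{definition}
A \emph{functor on $\K$} is a functor $F\colon\K\to\Emb(\Mod(L'))$, for some language $L'$. It is $\Delta^0_\alpha$ if the relations
\[
F(\A)\models P_i(\bar x),\qquad F(\A)\models\neg P_i(\bar x),\qquad F(f)(x)=x'
\]
are, uniformly, restrictions of $\Sigma^0_\alpha$ relations to the objects $\A$ and morphisms $(\A,f,\B)$ of $\K$. We define $\mathbf\Delta^0_\alpha$, $\Delta^1_1$ and Borel functors in the same way.
\end{definition}

An interpretation $\I$ gives a Borel functor $F_\I$. The structure $F_\I(\A)$ is $(\Dom^\A;R_0,R_1,\dots)/{\sim}$, with the classes numbered in order of their first members in a fixed listing of $\om^{<\om}$. The embedding $F_\I(f)$ sends the class of $\bar a$ to the class of $f(\bar a)$. We say that $\I$ \emph{induces} $F$ if there is a natural isomorphism between $F_\I$ and $F$, that is, a family of isomorphisms $\eta_\A\colon F_\I(\A)\to F(\A)$ with $\eta_\B F_\I(f)=F(f)\eta_\A$ for all morphisms $f\colon\A\to\B$.

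Our main result is proved in Section \ref{sec:construction}.

\begin{theorem}\label{thm:main}
Let $\K$ be an inductive category of structures with amalgamation. Every Borel functor $F$ on $\K$ is induced by an interpretation $\I$ over $\K$, via a Borel natural isomorphism. If $\K=\Emb(K)$, then $\I$ is existential.

Moreover, suppose that $K$ is $\Sigma^1_1$, $\pi$ is $\Pic_2$, and $F$ is $\Delta^1_1$. Then $\I$ can be chosen $\Dec_\alpha$ for some computable $\alpha$, with a $\Delta^1_1$ natural isomorphism, and when $\K=\Emb(K)$ the existential formulas can be chosen computable.
\end{theorem}

For $\K=\Iso(K)$ with $K$ Borel, the first assertion is Chen's theorem. When $K$ is a single isomorphism class it is the theorem of \cite{HMM}, where Baire-measurable functors are reduced to Borel ones. Here are two consequences for non-invertible maps.

\begin{corollary}\label{cor:fo}
Let $T$ be any countable first-order theory. Up to Borel natural isomorphism, the Borel functors on the countably infinite models of $T$ with elementary embeddings are exactly those given by interpretations whose basic relations are built from first-order formulas using $\bigwedge$, $\bigvee$ and $\exists$.
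\end{corollary}

\begin{corollary}\label{cor:monoid}
Let $\M$ and $\N$ be countable structures, with $\M$ saturated. Every Borel homomorphism from the monoid of elementary self-embeddings of $\M$ to the monoid of self-embeddings of $\N$ is induced by an interpretation of $\N$ in $\M$, and is therefore continuous.
\end{corollary}

For the related problem of recovering the topology of such monoids from their algebraic structure, see \cite{MP}.

We next ask whether the interpretation can be as simple as the functor. In two situations it can, by the methods of \cite{HMMM,HMM} carried out uniformly.

\begin{theorem}\label{thm:levels}
Let $\K$ be any category of structures, let $\alpha\geq1$ be computable, and let $F$ be a $\Delta^0_\alpha$ functor on $\K$. If $\K=\Iso(K)$, or if $\alpha=1$, then $F$ is induced by a $\Dec_\alpha$ interpretation over $\K$, via a $\Delta^0_\alpha$ natural isomorphism. This relativizes.
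\end{theorem}

In general there is no bound at all, starting at the second level.

\begin{theorem}\label{thm:nobound}
For each countable ordinal $\alpha\geq 1$, there are functors of the following kinds that are not induced by any $\Dei_\alpha$ interpretation:
\begin{enumerate}
\item a $\mathbf\Delta^0_2$ functor on an inductive category $\Emb(K)$ with amalgamation, where $K$ is $\Pii_2$-axiomatizable;
\item a $\mathbf\Delta^0_6$ functor on the models of the complete theory of countably many independent unary predicates, with elementary embeddings. If $\alpha$ is computable, this functor is $\Delta^0_6$.
\end{enumerate}
\end{theorem}

Finally, every hypothesis of the main theorem is needed.

\begin{theorem}\label{thm:sharp}
The first assertion of Theorem \ref{thm:main} becomes false after any one of the following changes:
\begin{enumerate}
\item omitting amalgamation;
\item replacing ``analytic'' by ``coanalytic'' in \textup{(I1)};
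\item replacing $\Pii_2$ by $\Sii_2$ in \textup{(I2)};
\item omitting \textup{(I3)};
\item allowing the maps $F(f)$ to be non-injective, even if morphisms are no longer required to preserve the complement of $\sim$.
\end{enumerate}
\end{theorem}

\section{Functors on isomorphisms}\label{sec:iso}

In this section we prove Theorem \ref{thm:levels}, which will be needed in the main construction. It is convenient to describe interpretations as follows.

\begin{definition}
A \emph{naming system} for $F$ is a family of partial surjections $e_\A\colon\A^{<\om}\to F(\A)$, for $\A\in K$, such that whenever $e_\A(\bar a)$ is defined and $f\colon\A\to\B$ is a morphism, $e_\B(f(\bar a))$ is defined and
\[
e_\B(f(\bar a))=F(f)(e_\A(\bar a)).
\]
\end{definition}

If $\I$ induces $F$, then $e_\A(\bar a)=\eta_\A([\bar a]_\sim)$ is a naming system. Conversely, given a naming system, let $\Dom^\A$ be the domain of $e_\A$, and let $\sim$ and $R_i$ be the pullbacks of equality and $P_i$. Since each $F(f)$ is an embedding, morphisms preserve all the resulting basic relations. So if these relations are definable, they form an interpretation which induces $F$, and $e$ provides the natural isomorphism.

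For an injection $g\colon\om\to\A$, let $\A_g$ be the pullback of $\A$ along $g$. For an injective tuple $\bar a$, let $[\bar a]$ be the Polish space of bijections $\om\to\A$ extending $\bar a$. The next lemma is Vaught's argument \cite{Vau}, in essentially the form used in \cite{HMM}.

\begin{lemma}\label{lem:vaught}
From an index for a $\Sigma^0_\alpha$ set $S$ one can compute $\Sic_\alpha$ formulas which hold of injective tuples $\bar a_0,\dots,\bar a_m$ in an arbitrary structure $\A$ exactly when
\[
\big((\A_{g_s})_{s\le m},(g_t^{-1}g_s)_{s,t\le m}\big)\in S
\]
for nonmeager many $(g_0,\dots,g_m)\in[\bar a_0]\times\dots\times[\bar a_m]$. This relativizes.
\end{lemma}

\begin{proof}
A basic open set specifies finitely many atomic facts about the $\A_{g_s}$ and finitely many equations $g_s(i)=g_t(j)$. Membership in it is thus a quantifier-free property of initial segments of the $g_s$ of known length. For $\alpha=1$, we say that some extensions of the $\bar a_s$ have this property for one of the basic open sets making up $S$. For $\alpha>1$, write $S=\bigcup_kS_k$ with $S_k\in\Pi^0_{\beta_k}$ and $\beta_k<\alpha$. We say that, for some $k$ and some extensions of the $\bar a_s$, the formula for the complement of $S_k$ fails. This is correct by the Baire property.
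\end{proof}

Taking $m=0$ gives the \emph{Lopez-Escobar theorem} in the following form \cite{Vau,VB}: on any class closed under isomorphism, an isomorphism-invariant relation which is the restriction of a $\Sigma^0_\alpha$ relation is $\Sic_\alpha$-definable, uniformly. Indeed, $\bar a$ is in the relation in $\A$ if and only if there are an injective $\bar c$ and indices $\bar\jmath$ with $\bar a=\bar c(\bar\jmath)$ such that $\bar\jmath$ is in the relation in $\A_g$ for nonmeager many $g\in[\bar c]$.

\begin{proof}[Proof of Theorem \ref{thm:levels}]
Regard a bijection $g$ as an isomorphism $\A_g\to\A$, and put $v_i(g)=F(g)(i)\in F(\A)$. Then $v_i(g)=v_j(h)$ if and only if $F(h^{-1}g)(i)=j$, where $h^{-1}g\colon\A_g\to\A_h$. Write the relation $F(f)(i)=i$ as the restriction of $\bigcup_kS_{i,k}$, where each $S_{i,k}$ is basic open if $\alpha=1$, and is $\Pi^0_\beta$ for some $\beta<\alpha$ otherwise.

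Let $\Dom^\A$ consist of the quadruples $(\bar a,\bar b,i,k)$ such that $(\A_g,h^{-1}g,\A_h)\in S_{i,k}$ for comeager many $(g,h)\in[\bar a]\times[\bar b]$. If $\alpha=1$, we also require $\bar a$ and $\bar b$ to be long enough to decide membership in $S_{i,k}$. We code a quadruple by the tuples which extend $\bar a\bar b$ and whose length codes $(|\bar a|,|\bar b|,i,k)$. By Lemma \ref{lem:vaught} and its proof, $\Dom$ is $\Dec_\alpha$.

For such a quadruple, the Kuratowski--Ulam theorem shows that $v_i$ is constant on a comeager subset of $[\bar a]$. Let $e_\A(\bar a,\bar b,i,k)$ be this constant. These maps commute with isomorphisms $f\colon\A\to\B$, because $\B_{fg}=\A_g$. To see that they are onto, let $x\in F(\A)$. The Borel sets $\{g:v_i(g)=x\}$ cover $[\emptyset]$, so one of them is comeager in some $[\bar c]$. For that $i$, some $S_{i,k}$ holds comeagerly on a box $[\bar a]\times[\bar b]\subseteq[\bar c]^2$, and this gives a name for $x$.

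Consider quadruples $(\bar a_s,\bar b_s,i_s,k_s)\in\Dom^\A$ for $1\le s\le m$, and an atomic or negated atomic formula $\varphi$ of $L'$, possibly an equality. The elements they name satisfy $\varphi$ if and only if there are $j_1,\dots,j_m$ such that
\[
F(\A_{g_0})\models\varphi(j_1,\dots,j_m)\quad\text{and}\quad F(g_0^{-1}g_s)(i_s)=j_s\ \text{ for }1\le s\le m
\]
for nonmeager many $(g_0,\dots,g_m)\in[\emptyset]\times[\bar a_1]\times\dots\times[\bar a_m]$. This is $\Sic_\alpha$ by Lemma \ref{lem:vaught}. Hence all the basic relations are $\Dec_\alpha$. Also, a quadruple in $\Dom^\A$ names $x$ if and only if $F(g)(i)=x$ for nonmeager many $g\in[\bar a]$. Since this category quantifier preserves $\Sigma^0_\alpha$, the natural isomorphism is $\Delta^0_\alpha$. This completes the proof for $\Iso(K)$.

Now let $\alpha=1$, let $f\colon\A\to\B$ be any morphism, and let $(\bar a,\bar b,i,k)\in\Dom^\A$. The domain is quantifier-free, so $(f(\bar a),f(\bar b),i,k)\in\Dom^\B$. Take $g\in[\bar a]$, $g'\in[f(\bar a)]$ and $h\in[f(\bar b)]$. Both $(\A_g,h^{-1}fg,\B_h)$ and $(\B_{g'},h^{-1}g',\B_h)$ lie in $S_{i,k}$. Therefore $F(f)(v_i(g))=v_i(h)=v_i(g')$, and $e$ commutes with $f$.
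\end{proof}

\section{The construction}\label{sec:construction}

Fix $\K$ and $F$ as in Theorem \ref{thm:main}. After relativizing, we may assume that $K$ is $\Sigma^1_1$, $\pi$ is $\Pic_2$, and $F$ is $\Delta^1_1$. Let $Z=K\times\om$, viewed as the set of pairs $(\A,x)$ with $x\in F(\A)$.

\begin{definition}
Two pairs $(\A,x),(\A',x')\in Z$ \emph{conflict at $n$} if there are morphisms $f\colon\A\to\cC$ and $f'\colon\A'\to\cC$ with $f\res n=f'\res n$ and $F(f)(x)\ne F(f')(x')$. A subset of $\Mod(L)\times\om$ is \emph{$n$-coherent} if no two of its members in $Z$, equal or not, conflict at $n$.
\end{definition}

Conflict is a $\Sigma^1_1$ relation, and an $n$-coherent set is $m$-coherent for all $m\geq n$. On an $n$-coherent set it is safe to use the tuple $(0,\dots,n-1)$ as a name for $x$. So our goal is to cover $Z$ by countably many coherent $\Sigma^1_1$ sets.

There are three steps. We first show that $F$ preserves almost all the unions along any chain of length $\om_1$. We use this to show that, when a pair $(\A,x)$ and a morphism $f$ out of $\A$ are built generically, some finite part of $f$ forces the value of $F(f)(x)$. This produces coherent sets, but with very complicated definitions. An absoluteness argument then replaces them by $\Sigma^1_1$ sets.

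\subsection{Long chains}

\begin{lemma}\label{lem:limit}
Let $\cC_\infty$ be the direct limit of a sequence of morphisms $\cC_0\to\cC_1\to\cdots$. The canonical maps $\iota_i\colon\cC_i\to\cC_\infty$ are morphisms. If $h\colon\cC_\infty\to\D$ is a map such that each $h\iota_i$ is a morphism, then $h$ is a morphism.
\end{lemma}

\begin{proof}
The structures $(\cC_i,\iota_i,\cC_\infty)$ and $(\cC_\infty,h,\D)$ are unions of chains of models of $\pi$, and $\Pii_2$ sentences are preserved by such unions.
\end{proof}

We may apply $F$ to structures with other countably infinite domains, by fixing a bijection of each domain with $\om$. A \emph{long chain} is a commuting system of morphisms $g_{\alpha\beta}\colon\cC_\alpha\to\cC_\beta$, for $\alpha\le\beta<\om_1$, in which $\cC_\delta$ is the direct limit of the earlier structures at each limit $\delta$. Call a limit $\delta$ \emph{exceptional} if some element of $F(\cC_\delta)$ is outside the range of $F(g_{\alpha\delta})$ for all $\alpha<\delta$.

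The proof of the next lemma uses the undefinability of well-order, due to Lopez-Escobar and Morley (see \cite{Kei}), to turn a long chain into a chain indexed by $\mathbb Q$.

\begin{lemma}\label{lem:long}
In a long chain, the exceptional ordinals form a nonstationary set.
\end{lemma}

\begin{proof}
Suppose not. We may take the $g_{\alpha\beta}$ to be inclusions; let $\M$ be the union. By Theorem \ref{thm:levels}, the restriction of $F$ to $\Iso(K)$ has a Borel naming system $e$. For each exceptional $\delta$, choose a tuple naming in $\cC_\delta$ an element that makes $\delta$ exceptional. This tuple lies in some earlier $\cC_\alpha$. By Fodor's lemma, the same tuple $\bar c$ is chosen for all $\delta$ in a stationary set $S$.

Consider the pairs $(\B,P)$ where $P$ is the domain of a substructure $\A$ whose inclusion into $\B$ is a morphism. On these pairs, the relation
\[
e_\B(\bar b)\text{ is defined and is not in the image of }F(\A)
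\]
is invariant and relatively Borel. By the Lopez-Escobar theorem it is defined, for $|\bar b|=|\bar c|$, by a formula $\theta(\bar x)$. Let $\mathcal F$ be a countable fragment containing $\theta$. For each $\alpha$, we have $(\cC_\beta,C_\alpha)\preceq_{\mathcal F}(\M,C_\alpha)$ for club many $\beta$. After intersecting $S$ with a diagonal intersection of clubs, this holds whenever $\alpha<\beta\in S$.

Call a countably infinite linear order $J$ \emph{good} if there are a countable structure, a tuple $\bar d$ in it, and substructures $\D_q$ for $q\in J$, each containing $\bar d$ and isomorphic to a member of $K$, such that:
\begin{enumerate}
\item[(a)] for $q<r$, we have $\D_q\subseteq\D_r$, the inclusion is a morphism, and $(\D_r,D_q)\models\theta(\bar d)$;
\item[(b)] for $q<r<s$, we have $(\D_r,D_q)\preceq_{\mathcal F}(\D_s,D_q)$.
\end{enumerate}
The good orders form an analytic class, and the initial segments of $S$ show that every countably infinite ordinal is good.

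It follows that some good order contains $\mathbb Q$. To see this, fix an enumeration of $\mathbb Q$, and consider the tree of order-preserving maps from its finite initial portions into $J$. For $J=\om^\alpha$ this tree has rank at least $\alpha$, since an interval of type at least $\om^\alpha$ can be split by a point into two of type at least $\om^\beta$, for any $\beta<\alpha$. By the boundedness theorem, the tree is ill-founded for some good $J$. Restricting, we get a system $(\D_q)_{q\in\mathbb Q}$ satisfying (a) and (b).

For each real $r<0$, let $\E_r=\bigcup_{q<r}\D_q$. By (I3) and Lemma \ref{lem:limit}, the inclusions $\D_q\subseteq\E_r\subseteq\D_{q'}$ are morphisms when $q<r<q'$. For $q<r$, the pair $(\E_r,D_q)$ is the union of an $\mathcal F$-elementary chain of models of $\theta(\bar d)$, and so satisfies $\theta(\bar d)$. Let $z_r$ be the image of $e_{\E_r}(\bar d)$ in $F(\D_0)$.

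Suppose $r<q<s<0$ with $q$ rational. Then $z_r$ lies in the image of $F(\D_q)$. But $z_s$ does not, because $(\E_s,D_q)\models\theta(\bar d)$ and $F(\E_s)\to F(\D_0)$ is injective. So the $z_r$ are all distinct, although $F(\D_0)$ is countable.
\end{proof}

\subsection{The forcing notion}\label{ss:forcing}

In this subsection, $Y$ is any nonempty subset of $Z$ equipped with a Polish topology that refines the usual one, and $\mathcal U$ is a countable basis for that topology. We will build, at the same time, a point $(\A,x)\in Y$, a chain of structures, and a morphism from $\A$ to the limit of the chain. Generic chains of this sort are familiar from Robinson's infinite forcing and from the abstract Banach--Mazur game of Kubi\'s \cite{Kub}.

\begin{definition}
A \emph{condition} is a triple $p=(\cC,\bar c,U)$, with $\cC\in K$, $\bar c\in\cC^{<\om}$ and $U\in\mathcal U$, which has a \emph{witness}: a point $(\A,x)\in U$ together with a morphism $f\colon\A\to\cC$ extending $\bar c$. An \emph{arrow} from $p$ to $(\cC',\bar c',U')$ is a morphism $g\colon\cC\to\cC'$ such that $g(\bar c)$ is an initial segment of $\bar c'$, where we also require $U'\subseteq U$. A \emph{run} is an infinite sequence $p_0\to p_1\to\cdots$ of conditions and arrows.
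\end{definition}

Arrows compose, and there are two ways of producing them. Any morphism $g\colon\cC\to\D$ is an arrow from $p$ to the condition $(\D,g(\bar c),U)$. Also, given a witness $((\A,x),f)$ for $p$, the identity is an arrow from $p$ to $(\cC,f\res N,U')$ whenever $N\geq|\bar c|$ and $U'\subseteq U$ is a basic neighborhood of $(\A,x)$. We call the latter \emph{refining along the witness}.

For a finite run $\sigma$, let $[\sigma]$ be the set of runs extending it. These sets form a basis for a completely metrizable topology on the set $\mathcal R$ of runs. It is not separable, but the Baire category theorem holds and Borel sets have the Baire property.

Given a run with $p_i=(\cC_i,\bar c_i,U_i)$, let $\iota_i\colon\cC_i\to\cC_\infty$ be the maps into the direct limit. We give $\cC_\infty$ the domain $\om$ by numbering the elements $\iota_i(a)$ in order of first appearance in a fixed listing of the pairs $(i,a)$. Since morphisms are embeddings, $\cC_\infty$ and the $\iota_i$ depend continuously on the run.

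\begin{definition}
A run \emph{converges} if the $U_i$ form a neighborhood basis at a point $(\A,x)\in Y$ and $f=\bigcup_i\iota_i(\bar c_i)$ is a morphism $\A\to\cC_\infty$. Its \emph{value} is then $F(f)(x)\in F(\cC_\infty)$.

A condition $p=(\cC,\bar c,U)$ \emph{forces} $z\in F(\cC)$ if there is a finite run $\sigma=(p_0\to\dots\to p_m)$ with $p_m=p$ such that comeager many runs in $[\sigma]$ converge and have value $F(\iota_m)(z)$.
\end{definition}

\begin{lemma}\label{lem:converge}
There is a dense $G_\delta$ set $\mathcal R_0\subseteq\mathcal R$ of convergent runs, and the value is a Borel function on $\mathcal R_0$.
\end{lemma}

\begin{proof}
Fix a complete metric on $Y$. For each $k$, require that for some $i>k$ we have $|\bar c_i|>k$, $\operatorname{diam}U_i<2^{-k}$ and $\overline{U_i}\subseteq U_{i-1}$. These requirements are open, and they are dense because we can refine along witnesses. If a run meets them all, then the $U_i$ form a neighborhood basis at some $(\A,x)$, and $f$ is total. Moreover $f$ is an embedding. Indeed, given an atomic formula $\varphi(\bar a)$, for large $i$ the tuple $\bar c_i$ is defined on $\bar a$ and all structures occurring in $U_i$ agree with $\A$ about $\varphi(\bar a)$. A witness for $p_i$ then shows that $\A\models\varphi(\bar a)$ if and only if $\cC_i\models\varphi(\bar c_i(\bar a))$.

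Write $\pi$ as $\bigwedge_l\forall\bar u\,\forall\bar v\,\psi_l(\bar u,\bar v)$, where $\psi_l$ is $\Sii_1$, $\bar u$ ranges over the source and $\bar v$ over the target. For each $l$, each $j$, and all tuples $\bar a,\bar b$ of natural numbers, we add a requirement that ensures
\[
(\A,f,\cC_\infty)\models\psi_l(\bar a,\iota_j(\bar b)).
\]
Take a finite run ending at $p_i$ with $i\geq j$, and a witness $((\A',x'),f')$ for $p_i$. In $(\A',f',\cC_i)$, the formula $\psi_l$ holds of $\bar a$ and the image of $\bar b$. This depends only on finitely many values of $f'$, finitely many atomic facts of $\A'$, and atomic facts of $\cC_i$. Refine along the witness so that the new tuple includes these values and the new open set fixes these facts of $\A'$. Every extension that meets the first group of requirements then satisfies the displayed formula. So this too is ensured by a dense open set.

Let $\mathcal R_0$ be the intersection of these countably many dense open sets. On $\mathcal R_0$, the objects $(\A,x)$, $f$ and $\cC_\infty$ are continuous functions of the run, so the value is Borel.
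\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that $(\cC,\bar c,U)$ forces $z$ and $(\cC',\bar c',U)$ forces $z'$. If $g\colon\cC\to\D$ and $g'\colon\cC'\to\D$ are morphisms with $g(\bar c)=g'(\bar c')$, then $F(g)(z)=F(g')(z')$.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ be finite runs as in the definition of forcing. Choose dense open sets $O_k$ such that every run in $\bigcap_kO_k$ extending $\sigma$ or $\sigma'$ converges to the corresponding value. Extend $\sigma$ by $g$ and $\sigma'$ by $g'$, so that both end at $q=(\D,g(\bar c),U)$.

We extend these two finite runs alternately, keeping their last conditions equal. At step $2k$, extend the first by at least one arrow so that all its extensions lie in $O_k$, and append the composite of the new arrows to the second. At step $2k+1$, do the same with the roles exchanged. The resulting runs lie in $\bigcap_kO_k$, and from $q$ onward they have a common cofinal subsequence. So they converge to the same point of $Y$, and there is an isomorphism between their direct limits that commutes with the maps from $\D$ and with the limiting maps $f$. Applying $F$ to this isomorphism carries one value to the other. Thus $F(\iota g)(z)=F(\iota g')(z')$, where $\iota$ is the map from $\D$ into the limit. Finally, $F(\iota)$ is injective.
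\end{proof}

\begin{lemma}\label{lem:exists}
Some condition forces some element.
\end{lemma}

\begin{proof}
For $i,z\in\om$, let $\mathcal R_{i,z}$ be the Borel set of runs in $\mathcal R_0$ with value $F(\iota_i)(z)$. If one of these sets is nonmeager, it is comeager in some $[\sigma]$ with $\sigma$ of length greater than $i$. The last condition of $\sigma$ then forces the image of $z$.

So suppose they are all meager. Choose dense open sets $O_k$ whose intersection is contained in $\mathcal R_0\setminus\bigcup_{i,z}\mathcal R_{i,z}$. We build a long chain $(\cC_\alpha,g_{\alpha\beta})$ with club many exceptional ordinals, contradicting Lemma \ref{lem:long}.

Start with any condition $p_0$, and let $\cC_0$ be its structure. At limit stages, take direct limits. A finite run \emph{along the chain} is one whose structures are $\cC_{\alpha_0},\dots,\cC_{\alpha_m}$, for specified indices $\alpha_0\le\dots\le\alpha_m$, and whose arrows are the maps of the chain. A \emph{task} is a pair $(\sigma,k)$, where $\sigma$ is such a run. Suppose the chain has been built up to $\cC_\beta$, with $\beta\geq\alpha_m$. To \emph{attend to} the task, extend $\sigma$ by the arrow $g_{\alpha_m\beta}$, and then by at least one more arrow to a finite run $\sigma'$ with $[\sigma']\subseteq O_k$. Append the new structures and morphisms to the chain, so that $\sigma'$ also lies along the chain.

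Only countably many tasks have appeared by each stage. So we can arrange to attend to every task unboundedly often. Then club many limits $\delta$ have the following property: every task with indices below $\delta$ is attended to cofinally often below $\delta$.

Fix such a $\delta$ and a sequence $\delta_k$ cofinal in it. Let $\sigma_0=(p_0)$, and let $\sigma_{k+1}$ be the result of attending to $(\sigma_k,k)$ at a stage between $\delta_k$ and $\delta$. The union of the $\sigma_k$ is a run in $\bigcap_kO_k$ whose indices are cofinal in $\delta$. Its direct limit is therefore canonically isomorphic to $\cC_\delta$. Its value does not come from any earlier stage, so $\delta$ is exceptional.
\end{proof}

For $n\in\om$ and $U\in\mathcal U$, let $X(n,U)$ be the set of $(\A,x)\in Y$ for which there are a condition $(\cC,\bar c,U)$ forcing an element $z$, and morphisms $g\colon\cC\to\D$ and $f\colon\A\to\D$, such that
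\[
f\res n=g(\bar c)\qquad\text{and}\qquad F(f)(x)=F(g)(z).
\]
It will be important that $X(n,U)$ is definable from $\K$, $F$, $Y$, $\mathcal U$, $n$ and $U$, without any further choices.

\begin{lemma}\label{lem:X}
Each $X(n,U)$ is $n$-coherent, and some $X(n,U)$ is nonempty.
\end{lemma}

\begin{proof}
Let $(\A,x),(\A',x')\in X(n,U)$, with data $\cC,\bar c,z,g,\D,f$ and $\cC',\bar c',z',g',\D',f'$. Let $h\colon\A\to\E$ and $h'\colon\A'\to\E$ be morphisms with $h\res n=h'\res n$. Amalgamate $\E$ with $\D$ over $\A$, and then amalgamate the result with $\D'$ over $\A'$. This gives morphisms $u,u',w$ from $\D,\D',\E$ into a single structure, with $uf=wh$ and $u'f'=wh'$. Then $ug(\bar c)=u'g'(\bar c')$, so Lemma \ref{lem:unique} gives
\[
F(wh)(x)=F(ug)(z)=F(u'g')(z')=F(wh')(x').
\]
Since $F(w)$ is injective, $F(h)(x)=F(h')(x')$.

For the second claim, let $p_m=(\cC,\bar c,U)$ force $z$, by Lemma \ref{lem:exists}. Take a run through $p_m$ that converges to a point $(\A,x)$ with value $F(\iota_m)(z)$. Then $\D=\cC_\infty$ and $g=\iota_m$ show that $(\A,x)\in X(|\bar c|,U)$.
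\end{proof}

\subsection{The definition of the interpretation}

Lemma \ref{lem:X} alone does not give a large coherent set, since $X(n,U)$ might be meager in $Y$. To get around this, we apply it in a generic extension, to a space $Y$ in which every nonempty definable set has interior. The idea comes from Solovay \cite{Sol}. The use of $\Sigma^1_1$ sets to produce countable colorings follows Kechris, Solecki and Todorcevic \cite{KST}.

We need two standard facts. First, on a nonempty $\Sigma^1_1$ set, the Gandy--Harrington topology, which is generated by the $\Sigma^1_1$ subsets, is Baire. In it, the points $y$ with $\om_1^y=\om_1^{CK}$ form a dense $\Sigma^1_1$ subspace which is Polish \cite[\S1.8]{Gao}. Second, if $H$ is $\Col(\om,\kappa)$-generic over $V$, and $a\in V[H]$ is a real such that $\kappa$ is an uncountable cardinal in $V[a]$, then $V[H]$ is a $\Col(\om,\kappa)$-generic extension of $V[a]$ \cite[Chapter 26]{Jech}.

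\begin{lemma}\label{lem:dense}
Every nonempty $\Sigma^1_1$ set $P\subseteq Z$ has a nonempty $\Sigma^1_1$ subset that is $n$-coherent for some $n$.
\end{lemma}

\begin{proof}
Let $\mathbb G$ be the countable forcing consisting of the indices of nonempty $\Sigma^1_1$ subsets of $P$, ordered by inclusion. Let $\kappa=2^{\aleph_0}$, and let $H$ be $\Col(\om,\kappa)$-generic over $V$. In $V[H]$ we read $\K$, $F$ and all $\Sigma^1_1$ sets from their definitions. The assertions that $\K$ is a category of structures, that it satisfies (I3) and amalgamation, and that $F$ is a functor on it are all $\Pi^1_2$. By Shoenfield's theorem they hold in $V[H]$. For the same reason, $\mathbb G$ is unchanged.

Work in $V[H]$. For $y\in P$, let $G_y$ be the filter of members of $\mathbb G$ containing $y$. Let
\[
Y=\{y\in P: G_y\text{ is $\mathbb G$-generic over }V\}.
\]
Only countably many dense subsets of $\mathbb G$ lie in $V$, so $Y$ is a dense $G_\delta$ in the Gandy--Harrington topology on $P$. It is contained in the Polish subspace mentioned above, and hence is itself Polish. Take $\mathcal U=\{Q\cap Y:Q\in\mathbb G\}$. Lemma \ref{lem:X}, applied in $V[H]$, gives a nonempty $n$-coherent set $X=X(n,U)\subseteq Y$. The objects $Y$, $\mathcal U$ and $U$ are definable from parameters in $V$. So $X=\{y:\chi(y,a)\}$ for some formula $\chi$ of set theory and some $a\in V$.

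Let $\dot y$ be the $\mathbb G$-name for the point determined by the basic clopen sets in the generic filter. For each $y\in Y$, this name evaluates to $y$ in $V[G_y]$. Since $\mathbb G$ preserves cardinals, $V[H]$ is a $\Col(\om,\kappa)$-generic extension of $V[G_y]$. By the homogeneity of the collapse,
\[
y\in X\iff V[G_y]\models\text{``$\Col(\om,\kappa)$ forces $\chi(\check y,\check a)$''}.
\]
Pick $y_0\in X$. Some $Q\in G_{y_0}$ forces over $V$ that the statement on the right holds of $\dot y$. Hence $Q\cap Y\subseteq X$.

We claim that $Q$ is $n$-coherent. Otherwise, the set $W$ of pairs in $Q^2$ that conflict at $n$ is a nonempty $\Sigma^1_1$ set. Give $W$ its own Gandy--Harrington topology. Both projections $W\to P$ are continuous and open, so the preimage of $Y$ under each is comeager. Thus $W$ meets $Y^2$, and we get two members of $X$ that conflict at $n$. This is a contradiction. So $Q$ is $n$-coherent in $V[H]$, and, this being a $\Pi^1_1$ statement, also in $V$.
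\end{proof}

We now use the reflection theorem \cite[\S1]{HMS} (see also \cite[\S35.C]{Kec}) in the following form. Let $\Phi(S)$ be a statement
\[
\forall s_1,\dots,s_k\in S\ \ \forall t_1,\dots,t_l\notin S\ \ \psi(\bar s,\bar t),
\]
where $\psi$ is $\Pi^1_1$. Then every $\Sigma^1_1$ set satisfying $\Phi$ is contained in a $\Delta^1_1$ set satisfying $\Phi$.

\begin{lemma}\label{lem:cover}
There are uniformly $\Sigma^1_1$ sets $Z_m$, with union $Z$, such that $Z_m$ is $m$-coherent.
\end{lemma}

\begin{proof}
Use the standard coding of $\Delta^1_1$ sets, in which the set of codes $d$ is $\Pi^1_1$ and membership in the coded set $B_d$ is uniformly $\Delta^1_1$. Let $C(y,m)$ say that there is a code $d$ such that $B_d$ is $m$-coherent and $y\in B_d$. This relation is $\Pi^1_1$, so $P=\{y\in Z:\forall m\,\neg C(y,m)\}$ is $\Sigma^1_1$. If $P$ were nonempty, it would have a nonempty $n$-coherent $\Sigma^1_1$ subset by Lemma \ref{lem:dense}. By reflection, that subset would lie in an $n$-coherent $\Delta^1_1$ set, contrary to the definition of $P$. So $P$ is empty.

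Uniformize $C$ by a partial function $u$ with $\Pi^1_1$ graph, and let $Z_m=\{y\in Z:u(y)=m\}$. As $u$ is defined on all of $Z$, these sets are uniformly $\Sigma^1_1$: a point of $Z$ lies in $Z_m$ exactly when $(y,m')$ is outside the graph for all $m'\neq m$. To make them coherent, we carry out this uniformization with the code included in the value. That is, we apply it to the $\Pi^1_1$ relation
\[
m=\langle d,n\rangle,\quad d\text{ is a code},\quad B_d\text{ is $n$-coherent},\quad y\in B_d,
\]
where the pairing function satisfies $\langle d,n\rangle\geq n$. This relation is contained in $C$ and has the same domain. Now each nonempty $Z_{\langle d,n\rangle}$ is a subset of the $n$-coherent set $B_d$.
\end{proof}

Define a $\Sigma^1_1$ subset of $\Mod(L)\times\om^{<\om}\times\om$ by
\[
N=\big\{(\B,\,f\res m,\,F(f)(x)) : m\in\om,\ (\A,x)\in Z_m,\ f\colon\A\to\B\text{ a morphism}\big\}.
\]
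It has the following properties.
\begin{enumerate}
\item[(i)] If $\B\in K$ and $(\B,\bar b,z),(\B,\bar b,z')\in N$, then $z=z'$.
\item[(ii)] If $(\B,\bar b,z)\in N$ and $g\colon\B\to\cC$ is a morphism, then $(\cC,g(\bar b),F(g)(z))\in N$.
\item[(iii)] For each $(\B,z)\in Z$ there is a $\bar b$ with $(\B,\bar b,z)\in N$.
\end{enumerate}
Property (i) holds because $Z_{|\bar b|}$ is $|\bar b|$-coherent, (ii) because $F$ is a functor, and (iii) by taking $f$ to be the identity. The conjunction of (i) and (ii) has the form required for reflection, and (iii) passes to supersets. So there is a $\Delta^1_1$ set $N'\supseteq N$ with all three properties.

\begin{definition}
For $\B\in K$, put $e_\B(\bar b)=z$ if $(\B,\bar b,z)\in N'$. By (i)--(iii), this is a naming system for $F$. Let $\I$ consist of the associated relations $\Dom$, $\sim$ and $R_i$.
\end{definition}

\subsection{Verifications}

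It remains to see that the basic relations of $\I$ are definable in the required ways. For the existential form we use an effective version of Malitz's preservation theorem \cite{Mal}.

\begin{lemma}\label{lem:malitz}
Let $X$ and $X'$ be $\Sigma^1_1$ sets of pairs $(\A,\bar a)$, with $|\bar a|$ fixed, such that no member of $X$ embeds in a member of $X'$. Then some computable existential formula is true on $X$ and false on $X'$. For a uniformly $\Sigma^1_1$ sequence of such pairs of sets, the sequence of formulas can be chosen computable.
\end{lemma}

\begin{proof}
Let the \emph{$m$-diagram} of $(\A,\bar a)$ be the conjunction of the atomic and negated atomic formulas in the variables $\bar u,x_0,\dots,x_{m-1}$, using equality and the first $m$ symbols, that hold of $\bar a,0,\dots,m-1$. Since $X$ is $\Sigma^1_1$, there is a computable tree $T$, with each node $t$ of length $m\geq1$ labeled by an $m$-diagram $\delta_t$, such that the sequences of labels along infinite paths are exactly the sequences of diagrams of members of $X$. Label the root with a tautology.

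Let $T(\B,\bar b)$ be the tree of pairs $(t,\bar c)$ with $t\in T$, $\bar c\in\B^{|t|}$, and $\B\models\delta_{t\res m}(\bar b,\bar c\res m)$ for all $m\le|t|$. It has an infinite path exactly when some member of $X$ embeds in $(\B,\bar b)$. So it is ill-founded on $X$ and well-founded on $X'$. By $\Sigma^1_1$ boundedness, its ranks on $X'$ are below a computable ordinal $\beta$. For a uniform sequence of sets, a single $\beta$ works. Define
\[
\varphi^\gamma_t\ =\ \delta_t\wedge\bigwedge_{\xi<\gamma}\ \bigvee_{t'\text{ a child of }t}\exists x_{|t|}\,\varphi^\xi_{t'}.
\]
By induction, a node $(t,\bar c)$ of $T(\B,\bar b)$ has rank at least $\gamma$, or lies on an infinite path, if and only if $\B\models\varphi^\gamma_t(\bar b,\bar c)$. Hence $\varphi^\beta_\emptyset$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The basic relations of $\I$ are obtained from $N'$ and $F$ using only number quantifiers. So they are restrictions to $K$ of uniformly $\Delta^1_1$ relations, and hence of uniformly $\Delta^0_\alpha$ relations for some computable $\alpha$. They are preserved by morphisms, and in particular are invariant under isomorphism. By the Lopez-Escobar theorem they are $\Dec_\alpha$. Thus $\I$ is an interpretation over $\K$. The natural isomorphism $[\bar a]_\sim\mapsto e_\A(\bar a)$ is $\Delta^1_1$ because $N'$ is.

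If $\K=\Emb(K)$, apply Lemma \ref{lem:malitz} to each basic relation and each choice of lengths. Here $X$ and $X'$ consist of the pairs $(\A,\bar a)$ with $\A\in K$ for which the relation respectively holds and fails.
\end{proof}

\subsection{Elementary embeddings}

\begin{proof}[Proof of Corollary \ref{cor:fo}]
Add a predicate for each first-order formula. This identifies the category, in a Borel way, with $\Emb(K)$ for a Borel class $K$. The elementary chain theorem gives (I3), and the elementary amalgamation theorem gives amalgamation. Apply Theorem \ref{thm:main} and translate back. Conversely, formulas of the stated form are preserved by elementary embeddings.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monoid}]
Add predicates as above, and let $K$ be the Borel class of copies of $\M$. It satisfies (I3), since the union of a countable elementary chain of countable saturated models is saturated. It has amalgamation, since every countable model of the theory embeds elementarily in $\M$. As in \cite[Section 2]{HMM}, choose isomorphisms $\Gamma^\A\colon\A\to\M$ in a Borel way, with $\Gamma^\M$ the identity. Extend the given homomorphism $H$ to a Borel functor by setting $F(\A)=\N$ and $F(f)=H(\Gamma^\B f(\Gamma^\A)^{-1})$ for $f\colon\A\to\B$. Theorem \ref{thm:main} gives an interpretation, whose naming system satisfies $H(f)(e_\M(\bar a))=e_\M(f(\bar a))$. So each value of $H(f)$ depends on finitely many values of $f$.
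\end{proof}

\section{Counterexamples}

\subsection{Complexity}

In the first example, two structures acquire a common extension in a way that neither of them can detect by a simple formula.

\begin{proof}[Proof of Theorem \ref{thm:nobound}(1)]
We first find a $G_\delta$ set $W\subseteq2^\om$ and continuous maps $y_0,y_1\colon W\to2^\om$ such that $(w,i)\mapsto y_i(w)$ is injective and
\begin{itemize}
\item[$(*)$] in every countable cover of $2^\om$ by $\mathbf\Sigma^0_\alpha$ sets, some member contains both $y_0(w)$ and $y_1(w)$ for some $w$.
\end{itemize}
Take a Borel family $(S_{u,n})_{u\in2^\om,n\in\om}$ such that each sequence of $\mathbf\Sigma^0_\alpha$ subsets of $2^\om$ is $(S_{u,n})_n$ for some $u$. Let $M_u$ be the set of pairs $(v_0,v_1)$ of distinct reals such that $u\oplus v_0$ and $u\oplus v_1$ lie in a common $S_{u,n}$. The set $W$ of those $u$ for which $M_u$ is nonmeager is Borel, and it contains every $u$ that codes a cover. By uniformization for sets with nonmeager sections \cite[18.6]{Kec}, we can choose $(v_0(u),v_1(u))\in M_u$ in a Borel way on $W$. Put $y_i(u)=u\oplus v_i(u)$. Finally, give $W$ a finer zero-dimensional Polish topology that makes these maps continuous, and identify it with a $G_\delta$ subset of $2^\om$.

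The language has unary predicates $P_s$ and $Q_s$ for $s\in2^{<\om}$. In our structures, each element satisfies exactly one predicate and each predicate holds of at most one element. For $y\in2^\om$, let $\A_y$ realize just the $P_s$ with $s\subset y$. For $w\in W$, let $\B_w$ realize the $P_s$ with $s\subset y_0(w)$ or $s\subset y_1(w)$, and the $Q_s$ with $s\subset w$. Let $K$ consist of the copies of these structures.

The class $K$ is described as follows. The realized $P_s$ form a nonempty tree without leaves, which is a single path unless $Q_\emptyset$ is realized. The realized $Q_s$, if there are any, form a path $w\in W$, and then the realized $P_s$ are those prescribed by $w$. Since $W$ is $G_\delta$ and the $y_i$ are continuous, all this is a conjunction of implications between $\Sii_1$ sentences. So $K$ is $\Pii_2$-axiomatizable. Up to isomorphism, the only embeddings that are not onto are the inclusions $\A_{y_i(w)}\to\B_w$, and each $\A_y$ has at most one. So $\Emb(K)$ is inductive and has amalgamation.

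Let $F$ send copies of $\A_y$ to $(\om;R)$ with $R=\{0\}$, and copies of $\B_w$ to $(\om;R)$ with $R=\{0,1\}$. It sends isomorphisms to the identity. It sends an embedding of a copy of $\A_{y_i(w)}$ into a copy of $\B_w$ to the map taking $0$ to $i$ and each $k\geq1$ to $k+1$. Being a copy of some $\B_w$ is an open condition, and $i$ depends continuously on such an embedding. So $F$ is a $\mathbf\Delta^0_2$ functor.

Suppose a $\Dei_\alpha$ interpretation induces $F$. Identify elements with the predicates they satisfy. For each tuple $\bar d$ of predicates, consider the set of $y$ such that $\bar d$ lies in $\A_y$ and names the element of $R$. These sets are $\mathbf\Sigma^0_\alpha$ and cover $2^\om$. By $(*)$, some $\bar d$ works for both $y_0(w)$ and $y_1(w)$. In $\B_w$ it then names both $0$ and $1$, a contradiction.
\end{proof}

In an elementary class, common extensions cannot be hidden in this way. We instead hide information in the isomorphism types of coded structures, and let extensions reveal it.

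\begin{proof}[Proof of Theorem \ref{thm:nobound}(2)]
Let $T$ be the theory of independent unary predicates. Each element of a model has a \emph{color} in $2^\om$, and $T$ says that the colors are dense. Since $T$ eliminates quantifiers, the elementary embeddings are the color-preserving injections.

Fix non-isomorphic linear orders $\M_0,\M_1$ on $\om$ that satisfy the same $\Pii_{\alpha+1}$ sentences, and that are computable if $\alpha$ is. For example, take $\om^\beta$ and $\om^\beta\cdot2$ for large enough $\beta$ \cite[Chapter 15]{AK}.

We use the graph $G_0$ of \cite{KST}. Choose a computable sequence of strings $s_n\in2^n$ such that every string is extended by some $s_n$, and join $s_n0v$ to $s_n1v$ for all $n$ and all $v\in2^\om$. This graph has no triangles. Every set that is comeager in a basic open set contains an edge, because flipping a coordinate is a homeomorphism. Let $\Lambda$ be the computable set of pairs $\lambda=(\lambda_0,\lambda_1)$ of distinct strings of equal length such that no extension of $\lambda_0$ is adjacent to an extension of $\lambda_1$. For $y\in2^\om$, let $b_y$ be the partial function on $\Lambda$ with $b_y(\lambda)=j$ when $\lambda_j\subset y$, and let $\Lambda_y$ be its domain. For distinct $y$ and $y'$, the functions $b_y$ and $b_{y'}$ are compatible if and only if $y$ and $y'$ are adjacent.

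\emph{The functor.} We read a color in two ways: as a binary relation on $\om$, and as a sequence $t=(t_\lambda)_{\lambda\in\Lambda}$ of binary relations on $\om$. For $a\in\A$ of color $t$, let $S^\A(a)$ be the set of $y\in2^\om$ such that, for every $\lambda\in\Lambda_y$, the color of some element of $\A$ is the graph of an isomorphism $(\om;t_\lambda)\to\M_{b_y(\lambda)}$. Since $\M_0\not\cong\M_1$, distinct members of $S^\A(a)$ are adjacent. So $S^\A(a)$ has at most two members. Also, $S^\A(a)\subseteq S^\B(f(a))$ for each embedding $f\colon\A\to\B$. Let
\[
F(\A)=\A\sqcup\{(a,y):a\in\A,\ y\in S^\A(a)\},
\]
with unary predicates $Q_s$ holding exactly of the pairs $(a,y)$ with $s\subset y$. Embeddings act by $a\mapsto f(a)$ and $(a,y)\mapsto(f(a),y)$.

Relative to $\M_0\oplus\M_1$, the set $S^\A(a)$ is the set of paths through a binary tree that is uniformly computable in the third jump of $\A$. Two more jumps suffice to count the paths, compute them, and compare them with those of another such tree. So $F$ can be presented as a functor that is $\Delta^0_6$ relative to $\M_0\oplus\M_1$.

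\emph{No simple interpretation.} Suppose a $\Dei_\alpha$ interpretation induces $F$. Given $y\in2^\om$, a total function $b\colon\Lambda\to2$ extending $b_y$, and $\vec g=(g_\lambda)\in S_\infty^\Lambda$, define a model $\A(y,b,\vec g)$ of $T$ with the following elements:
\begin{itemize}
\item an element $a_*$ of color $t$, where $t_\lambda$ is the pullback of $\M_{b(\lambda)}$ along $g_\lambda$;
\item for each $\lambda\in\Lambda_y$, an element $a_\lambda$ whose color is the graph of $g_\lambda$;
\item a fixed countable set of elements with fixed dense colors.
\end{itemize}
All these elements are drawn from one countable set. By construction, $(a_*,y)$ belongs to $F(\A(y,b,\vec g))$. Say that a tuple $\bar d$ \emph{works} for $(y,b,\vec g)$ if it lies in this model and names an element satisfying $Q_s$ for all $s\subset y$. For fixed $y$, this is expressed by a $\Pii_{\alpha+1}$ formula. Some tuple always works.

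Let $b^0_y$ be the extension of $b_y$ by zeros. By the Baire category theorem, a single $\bar d$ works for $(y,b^0_y,\vec g)$ for comeager many $(y,\vec g)$ in some basic open set $\{y:s\subset y\}\times O$. Here $O$ restricts only the coordinates in a finite set $\Lambda^*$. Lengthening $s$, we may assume it is longer than all strings occurring in $\Lambda^*$. By the Kuratowski--Ulam theorem, we can choose adjacent $y,y'\supset s$ such that $\bar d$ works for $(y,b^0_y,\vec g)$ and for $(y',b^0_{y'},\vec g)$ for comeager many $\vec g\in O$. Let $b$ be the extension of $b_y\cup b_{y'}$ by zeros.

We claim that $\bar d$ works for $(y,b,\vec g)$ for comeager many $\vec g\in O$. The functions $b$ and $b^0_y$ agree on $\Lambda_y\cup\Lambda^*$. Fix the $g_\lambda$ for $\lambda$ in this set, and let $\Lambda'$ be its complement. Whether $\bar d$ works is now a $\mathbf\Pi^0_{\alpha+1}$ property of $(t_\lambda)_{\lambda\in\Lambda'}$. By the induction in Lemma \ref{lem:vaught}, the statement that this property holds for comeager many $(g_\lambda)_{\lambda\in\Lambda'}$ is expressed by a $\Pii_{\alpha+1}$ sentence about the many-sorted structure $(\M_{b(\lambda)})_{\lambda\in\Lambda'}$. Playing the back-and-forth game separately in each sort shows that this structure satisfies the same $\Pii_{\alpha+1}$ sentences as $(\M_{b^0_y(\lambda)})_{\lambda\in\Lambda'}$. The claim follows by Kuratowski--Ulam.

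The same holds for $y'$. So for some $\vec g$, the tuple $\bar d$ works for both $(y,b,\vec g)$ and $(y',b,\vec g)$. These two models give the same colors to their common elements, and so both embed by inclusion in their union. There $\bar d$ names an element that satisfies $Q_r$ for all $r\subset y$ and all $r\subset y'$. This is impossible, since $y\neq y'$.
\end{proof}

\subsection{The hypotheses}

If $F$ has a naming system, then each $x\in F(\A)$ has a \emph{finite support}: a tuple $\bar a$ such that $F(f)(x)=F(g)(x)$ whenever the morphisms $f,g\colon\A\to\B$ agree on $\bar a$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In each case we give a Borel functor with no naming system at all. Its values are pure sets. To make them infinite, add a copy of $\om$ on which all morphisms act trivially.

(1) Let $\A$ have one element in each of the disjoint predicates $P_n$. Let $\B$ have two elements in each $P_n$, ordered by a binary relation. Take the copies of $\A$ and $\B$, with all embeddings. Self-embeddings are trivial, so every sequence of morphisms eventually consists of isomorphisms, and the category is inductive. Put $F(\A)=\{*\}$ and $F(\B)=\{0,1\}$. For $f\colon\A\to\B$, let $F(f)(*)=0$ if and only if $f$ picks the smaller element of every pair. Then $*$ has no finite support.

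(2) Take the countably infinite well-orders, with embeddings onto initial segments. This category satisfies (I2), (I3) and amalgamation. Let $F(\A)$ be the set of all initial segments of $\A$, with morphisms acting by direct image. Suppose there were a naming system. For each countable limit ordinal $\delta$, choose a tuple from $\delta$ naming the segment $\delta\in F(\delta)$. By Fodor's lemma, the same tuple is chosen for some $\delta<\delta'$. In $\delta'$ it then names both $\delta$ and $\delta'$.

(3) Let $\A$ be as in (1). Let $\B$ have elements $(n,0),(n,1)$ in each $P_n$. For each eventually zero $w\in2^\om$, let $\B$ also have an element $w$, joined by a binary relation to the points $(n,w(n))$. Every self-embedding of $\B$ is an automorphism, and the automorphisms act transitively on the $w$'s. As morphisms, take the isomorphisms and those embeddings of copies of $\A$ into copies of $\B$ whose range is the set of neighbors of some $w$. This is a $\Sii_2$ condition on embeddings, and (I1), (I3) and amalgamation hold. Put $F(\A)=\{*\}$, let $F(\B)$ be the set of $w$'s, and let $F(f)(*)$ be the $w$ that determines $f$. Then $*$ has no finite support.

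(4) Take the copies of the linear order $\om^2$, with all embeddings. Every such embedding is cofinal. So if we amalgamate two of them as linear orders, each proper initial segment of the amalgam is a union of two sets of order type less than $\om^2$. The amalgam therefore has type $\om^2$. Let $F(\A)$ be the set of proper initial segments of $\A$, and let $F(f)(I)$ be the downward closure of $f[I]$. This is a Borel functor, and $F(f)$ is injective because $f^{-1}[F(f)(I)]=I$.

Let $f$ fix each $n<\om$ and send $\om+\xi$ to $\om\cdot2+\xi$. Let $g_N$ agree with $f$, except that $g_N(n)=\om+n$ for $N\le n<\om$. On any given tuple, $g_N$ agrees with $f$ for large $N$. But $F(f)$ fixes the segment $\om$, while $F(g_N)$ sends it to $\om\cdot2$. So this segment has no finite support.

(5) We follow the construction of discontinuous monoid homomorphisms in \cite{BPP}. Take the pure set $\om$ with all injections. Let $F(\om)=\{0,1\}$. Let $F(f)$ be the identity if $f$ is onto, and constantly $0$ otherwise. A composite of injections is onto exactly when both are, so $F$ is a functor. The element $1$ has no finite support.
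\end{proof}

\end{document}
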